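\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\big\langle}
\newcommand{\ra}{\big\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Stability of non-uniform black strings\\ beyond spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-uniform black strings are believed to be stable in 14 or more dimensions and, if sufficiently non-uniform, in 12 and 13 dimensions. The evidence concerns only spherically symmetric perturbations. We prove that, in every dimension $D\ge5$ and for any non-uniformity, all non-spherical perturbations respect the local Penrose inequality. We prove also that every Euclidean negative mode is spherically symmetric and that there are no non-spherical static zero modes. The proof rests on an identity which writes the action for dipole perturbations as a sum of squares, without using the explicit form of the solution. It follows that a string with negative heat capacity and a single symmetric negative mode obeys the local Penrose inequality for all time-symmetric perturbations.
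\end{abstract}

\section{Introduction}

Vacuum General Relativity in $D\ge5$ dimensions with a Kaluza-Klein (KK) circle of length $L$ has static non-uniform black string (NUBS) solutions, with horizon topology $S^{D-3}\times S^1$ and $SO(D-2)$ symmetry. They branch off the uniform string at the threshold of the Gregory-Laflamme instability \cite{GL}. They have been constructed perturbatively \cite{Gubser,Sorkin}, numerically \cite{Wiseman,Sorkin2,HKW,FMR} and in an expansion in $1/D$ \cite{ST,ELMST}.

Figueras, Murata and Reall \cite{FMR} tested the stability of these solutions with the local Penrose inequality \cite{FMR1}. For a family of time-symmetric initial data passing through the NUBS, this reads
\be\label{Q}
Q\ge0,\qquad Q\equiv\ddot M-\frac14T\ddot A_{\rm app}-\frac{\dot M^2}{Tc_L}.
\ee
Here $M$ is the mass, $A_{\rm app}$ the area of the apparent horizon, $T$ the temperature and $c_L$ the heat capacity, and dots are derivatives along the family. They found no violation for $D=14,15$, nor for $D=12,13$ when the non-uniformity $\lambda$ exceeds its value $\lambda_1$ at the solution of maximum mass. They concluded that these strings appear to be stable. Ref.~\cite{ELMST} later supported this picture by computing quasinormal modes and time evolutions in the $1/D$ expansion.

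Both studies consider only perturbations which preserve $SO(D-2)$, and Ref.~\cite{FMR} samples particular families of these. Non-spherical perturbations have been examined for the \emph{uniform} string, where one can separate variables \cite{Kudoh,SS}. We know of no corresponding result for NUBSs. The difficulty is that the background is not known in closed form, and the perturbations obey coupled partial differential equations.

In this paper we settle the non-spherical problem analytically. Call a tensor \emph{non-spherical} if its average over rotations of the $S^{D-3}$ vanishes. We prove the following for every black string, as defined in \S\ref{method}, in every $D\ge5$.

\begin{itemize}
\item[{\bf (A)}] \emph{The second variation of the Euclidean action is non-negative on non-spherical perturbations with vanishing linearised scalar curvature. Hence every negative mode of the Lichnerowicz operator $\Delta_L$ is spherically symmetric. Every regular, decaying, non-spherical solution of the linearised Euclidean Einstein equation is pure gauge.}
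\item[{\bf (B)}] \emph{Let $k$ be a time-symmetric perturbation of the initial data and $k_0$ its spherical average. Then $Q(k)\ge Q(k_0)$, with equality only if $k-k_0$ is pure gauge.}
\item[{\bf (C)}] \emph{Suppose that the string belongs to a smooth family labelled by $M$, that $c_L<0$, and that $\Delta_L$ has only one negative mode invariant under $U(1)_\tau\times SO(D-2)$. Then $Q\ge0$ for every time-symmetric perturbation.}
\end{itemize}

Statements (A) and (B) are our main results, and need no numerical input. They show that even the unstable strings of low dimension are unstable only in the s-wave, and that there is no zero mode at which a branch with less rotational symmetry could bifurcate. The hypotheses of (C) are the properties which Ref.~\cite{FMR} found numerically for the strings it proposed to be stable. We do not prove those properties. What (C) shows is that they suffice, so that no search over trial data is needed. A link between negative modes and classical stability was proposed in Ref.~\cite{Reall}; see also Ref.~\cite{MS}.

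As in Ref.~\cite{FMR}, our criterion for stability is (\ref{Q}). Hollands and Wald showed that it is equivalent to positivity of the canonical energy, which excludes growing modes \cite{HW}. Prabhu and Wald showed that the time-antisymmetric part of that energy is always positive \cite{PW}, so time-symmetric data are the decisive case. We make no claim about decay or nonlinear stability, and we do not treat localized black holes.

The paper is arranged as follows. In \S\ref{euclid} we prove (A); the central identity is derived in \S\ref{dipole}. In \S\ref{LPI} we compare $Q$ with the Euclidean action and deduce (B) and (C). The estimates needed at infinity are given in the Appendix.

\section{Euclidean perturbations of NUBSs}\label{euclid}

\subsection{Method}\label{method}

Set $n=D-3\ge2$ and $m=n-1$. By a black string we mean a static vacuum solution with a smooth, complete Euclidean section $\cM=\cB\times S^n$, where $\cB\cong\mathbb R^2\times S^1$ and
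\be\label{metric}
g=N^2d\tau^2+\bar g=g_\cB+R^2d\Omega_n^2,\qquad R>0.
\ee
Here $\bar g$ is the metric of the exterior static slice $\Sigma$, whose boundary is the horizon $H$. On $H$ we have $N=0$ and $|\nabla N|=\kappa=2\pi T$, and $\tau$ has period $\beta=1/T$. Near infinity $\cB$ has coordinates $(r,\tau,z)$ with $z\sim z+L$, and we impose the usual KK fall-off: the Cartesian components of $g$ differ from those of the flat metric by $O(r^{1-n})$. Throughout, $O(r^{-s})$ means that derivatives of order $j$ decay as $r^{-s-j}$.

We write $\cR$ for scalar curvature and $\cG$ for the Einstein tensor. For a perturbation $h$ of $g$, let $C_{\mu\nu\rho}=\nabla_\mu h_{\nu\rho}-\nabla_\nu h_{\mu\rho}$ and $Z=\dv h-\nabla\tr h$, so that $\delta\cR(h)=\dv Z$. Up to a positive factor, the second variation of the action is
\be\label{S}
S(h)=2\int_\cM h\cdot\delta\cG(h)=\int_\cM\Big(\tfrac12|C|^2-|Z|^2-\Rm(h,h)\Big),
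\ee
where $\Rm(h,h)=R_{\mu\rho\nu\sigma}h^{\mu\nu}h^{\rho\sigma}$. We define $S$ by the last expression on all $h$ of \emph{finite energy}, meaning $\int(|\nabla h|^2+R^{-2}|h|^2)<\infty$. Compactly supported tensors are dense in this space. For any quadratic form, such as $S$, we use two arguments to denote the associated bilinear form.

Conformal perturbations make $S$ unbounded below \cite{GHP}:
\[
S(h+\psi g)=S(h)+2(D-2)\int Z\cdot\nabla\psi-(D-1)(D-2)\int|\nabla\psi|^2 .
\]
We remove them by maximising over $\psi$ of finite energy:
\be\label{sharp}
S^\sharp(h)\equiv\sup_\psi S(h+\psi g)=S(h)+\frac{D-2}{D-1}\int|Z_\parallel|^2 .
\ee
Here $Z_\parallel$ is the $L^2$ projection of $Z$ onto the closure of the gradients of compactly supported functions. The form $S^\sharp$ is continuous, is invariant under $O(n+1)$ and under compactly supported gauge transformations, and equals $S$ when $\delta\cR(h)=0$.

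We shall prove that $S^\sharp\ge0$ on non-spherical perturbations. It suffices to consider a compactly supported $h$ belonging to one harmonic of $S^n$, with $\ell\ge1$. The harmonics are of tensor, vector or scalar type \cite{KIS}. We normalise them to unit norm and write $\mu=\ell(\ell+n-1)\ge n$.

\subsection{Results}

From now until \S\ref{negative}, $\nabla$ and the indices $a,b,\dots$ refer to $\cB$, and
\[
\la F\ra\equiv\int_\cB R^{n-2}F .
\]

\subsubsection{Background geometry}

Define
\[
v=\nabla R,\qquad P=1-|v|^2,\qquad p_0=\nabla\nabla R,\qquad t_0=-P/R .
\]
The Einstein equation is
\be\label{bg}
\Ric_\cB=np_0/R,\qquad \tr p_0=mP/R .
\ee
In particular $\dv(R^mv)=mR^{m-1}$. Also $\nabla P=-2p_0v$, and the Ricci identity gives $R\dv p_0=-(n-2)p_0v+mt_0v$. Hence
\[
R^{2-n}\dv(R^{n-2}\nabla P)-2m|v|^2P/R^2=-2|p_0|^2\le0 .
\]
Now $P\to0$ at infinity, and $P=1$ at a minimum of $R$. The maximum principle therefore gives
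\be\label{P}
P>0\quad\text{everywhere.}
\ee
This is an instance of a known bound on the scalar curvature of quasi-Einstein metrics \cite{Wang}. Apart from $R>0$, it is the only sign condition on the background that we need for (A).

\subsubsection{Tensor and vector perturbations}

For a tensor harmonic, $h_{ij}=R^2\phi\,\mathbb T_{ij}$. For a vector harmonic one can choose a gauge in which the only components are $h_{ai}=R^2A_a\mathbb V_i$. With $F=dA$, the action takes the standard forms (the corresponding field equations are in Ref.~\cite{KIS})
\be\label{TV}
S=\la R^2|\nabla\phi|^2+\mu\phi^2\ra,\qquad
S=\la R^4F_{ab}F^{ab}+2(\mu-n)R^2|A|^2\ra .
\ee
Both are non-negative, and $S^\sharp\ge S$.

\subsubsection{Scalar perturbations}

For a scalar harmonic $Y$, a compactly supported gauge transformation puts the perturbation in Regge-Wheeler form,
\[
Y\big(p_{ab}\,dx^adx^b+t\,R^2d\Omega_n^2\big).
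\]
We denote the pair $(p,t)$ by $h$, and set $h\cdot h'=p\cdot p'+mtt'$. Define
\[
\sigma=\tr p+mt,\qquad u=pv,\qquad W=R\nabla t+tv-u,
\]
\[
B_{ce}=R\,\epsilon_{cab}\nabla_ap_{be},\qquad b=R(\dv p-\nabla\tr p).
\]
Let $D_i$ be the derivative on the unit sphere. In an orthonormal frame, the independent non-zero components of $C$ are
\[
C_{abc}=(\nabla_ap_{bc}-\nabla_bp_{ac})Y,\qquad RC_{iab}=p_{ab}D_iY,
\]
\[
RC_{aij}=W_a\delta_{ij}Y,\qquad RC_{ijk}=t(\delta_{jk}D_iY-\delta_{ik}D_jY).
\]
Hence $RZ_a=(b-nW)_aY$ and $RZ_i=-\sigma D_iY$. The mixed sectional curvatures are given by $-p_0/R$ and those along the sphere by $P/R^2$. Substituting in (\ref{S}) gives $S=S_0(h)+\mu\cK(h)$, with
\be\label{S0}
\begin{split}
S_0(h)&=\la|B|^2+n|W|^2-|b-nW|^2-R^2\Rm_\cB(p,p)+2nRt\,p\cdot p_0-nmPt^2\ra,\\
\cK(h)&=\la h\cdot h-\sigma^2\ra .
\end{split}
\ee
Thus $S_0$ is the s-wave action and $S_1\equiv S_0+n\cK$ is the dipole action. These forms are continuous on the spaces
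\[
\cV_0=\{h:\la h\cdot h\ra<\infty\}\ \ (\text{for }\cK),\qquad
\cV_1=\{h\in\cV_0:\la R^2|\nabla h|^2\ra<\infty\}\ \ (\text{for }S_0,S_1).
\]

Each of $S_0$ and $S_1$ has a gauge symmetry. For a vector field $\xi$ and a function $f$ on $\cB$, let
\[
L_\xi=\big(2\nabla_{(a}\xi_{b)},\,2v\cdot\xi/R\big),\qquad
\Gamma_f=\big(R\nabla\nabla f,\,v\cdot\nabla f\big)-fh_0,\qquad h_0=(p_0,t_0).
\]
Then $L_\xi$ is pure gauge for $\ell=0$. For $\ell=1$, $\Gamma_f$ is the pure gauge perturbation generated by $\frac12[Y(R\nabla f-fv)-(f/R)D^iY\partial_i]$. So, for compactly supported $h$,
\be\label{gauge}
S_0(L_\xi,h)=0,\qquad S_1(\Gamma_f,h)=0 .
\ee
The mode $h_0=-\Gamma_1$ is a translation of the string transverse to the circle. We note that
\be\label{traces}
\sigma(L_\xi)=2R^{-m}\dv(R^m\xi),\qquad\sigma(\Gamma_f)=R^{1-m}\dv(R^m\nabla f).
\ee

Finally, define
\[
G=R\dv p+(n-2)u-mtv,\qquad\hat G=G-R^2\nabla(\sigma/R).
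\]
Integration by parts gives, for compactly supported $\zeta$ and $\xi$,
\be\label{parts}
\la\zeta\cdot G+R\,p\cdot\nabla\zeta+u\cdot\zeta+mt\,v\cdot\zeta\ra=0,
\ee
\be\label{KL}
\cK(h,L_\xi)=-2\la\xi\cdot\hat G(h)/R\ra .
\ee
By (\ref{gauge}), $\cK(\Gamma_f,L_\xi)=0$, so $\hat G(\Gamma_f)=0$. In particular $\sigma(h_0)=0$ and $G(h_0)=0$. For a conformal perturbation $\psi g=(\psi g_\cB,\psi)$ one finds
\be\label{Gconf}
\hat G(\psi g)=-(n+1)R^2\nabla(\psi/R).
\ee

\subsubsection{The dipole identity}\label{dipole}

Any proof of positivity for $\ell=1$ has to be sharp, because of the zero mode $h_0$. By (\ref{P}), $t_0$ vanishes nowhere, so we can measure a perturbation against $h_0$. Since $\cR_\cB=-nm\,t_0/R$, this resembles the way Anderson and Chow use the scalar curvature to control the linearised Ricci flow in three dimensions \cite{AC}. Let
\[
s=t/t_0,\qquad q=p-sp_0,\qquad X=P\nabla s,\qquad y=qv,
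\]
\[
U=R\nabla t+tv-2u=-X-2y,\qquad\Pi_{ce}=\epsilon_{efd}\,p_{cf}v_d,
\]
and let $\Theta$ be the symmetric part of $B-n\Pi$. We claim that \emph{every compactly supported $h$ with $\sigma=0$ satisfies}
\be\label{key}
\boxed{\begin{aligned}
S_1(h)=\Big\langle|\Theta|^2&+\frac{n+1}2\Big[|X|^2+(n-2)\big(|X+y|^2+|y|^2\big)+nP|q|^2\Big]\\
&+(n+1)\,G\cdot U-\tfrac12|G|^2\Big\rangle .
\end{aligned}}
\ee

To prove this, first note that $\tr p=-mt$, and so
\[
W=U+u,\qquad b=mU+nu+G,\qquad b-nW=G-U .
\]
Write $\Lambda=(\tr p)^2-|p|^2=m^2t^2-|p|^2$ and $[a,p,p]=\epsilon^{abc}\epsilon^{def}a_{ad}p_{be}p_{cf}$. In three dimensions the Riemann tensor is determined by the Ricci tensor:
\[
\Rm_\cB(p,p)=\tfrac12\cR_\cB\Lambda-[\Ric_\cB,p,p].
\]
Now use (\ref{bg}) and integrate by parts on $p_0=\nabla v$. This gives
\[
\la R[p_0,p,p]\ra=-\la2B\cdot\Pi+m[v\otimes v,p,p]\ra,
\]
where $[v\otimes v,p,p]=|v|^2\Lambda+2mt\,u\cdot v+2|u|^2$. Hence
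\be\label{I1}
-\la R^2\Rm_\cB(p,p)\ra=-\la2nB\cdot\Pi+nm\big[(|v|^2+\tfrac12P)\Lambda+2mt\,u\cdot v+2|u|^2\big]\ra .
\ee
We have $|\Pi|^2=|v|^2|p|^2-|u|^2$. The antisymmetric parts of $B$ and $\Pi$ are given by $\epsilon_{cef}B_{ce}=b_f$ and $\epsilon_{cef}\Pi_{ce}=(u+mtv)_f$. Completing the square,
\be\label{I2}
|B|^2-2nB\cdot\Pi=|\Theta|^2+\tfrac12|m(U-ntv)+G|^2-n^2(|v|^2|p|^2-|u|^2).
\ee
Equation (\ref{parts}) with $\zeta=tv$ removes the remaining curvature term:
\be\label{I3}
\la Rt\,p\cdot p_0\ra=-\la u\cdot U+2|u|^2+mt^2|v|^2+t\,v\cdot G\ra .
\ee
Lastly, $U+2u=R\nabla t+tv$ and $\dv(R^mv)=mR^{m-1}$ give
\be\label{I4}
\la t\,v\cdot(U+2u)\ra=\la t^2(|v|^2-m/2)\ra .
\ee

Substitute (\ref{I1})--(\ref{I3}) into $S_0+n\cK$. The terms in $u\cdot U$ cancel. Those in $t\,v\cdot U$ and $t\,u\cdot v$ combine into $-nm^2t\,v\cdot(U+2u)$, to which we apply (\ref{I4}). The terms containing $G$ are $(n+1)G\cdot(U-ntv)-\frac12|G|^2$. The remaining coefficients are
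\[
\begin{aligned}
|U|^2:&\quad\tfrac12m^2+n-1=\tfrac12m(n+1),\\
|u|^2:&\quad n^2-2nm+n-4n=-n(n+1),\\
|p|^2:&\quad-n|v|^2+\tfrac12nmP+n=\tfrac12n(n+1)P,\\
t^2:&\quad nm\big[(\tfrac12mn-m^2-m-2)|v|^2+(1+\tfrac12m^2)(1-P)\big]=-\tfrac12nm(n+1)|v|^2 .
\end{aligned}
\]
So, with $V=P|p|^2-2|u|^2-mt^2|v|^2$,
\be\label{half}
S_1(h)=\la|\Theta|^2+\tfrac12(n+1)(m|U|^2+nV)+(n+1)G\cdot(U-ntv)-\tfrac12|G|^2\ra .
\ee

It remains to deal with $V$. Apply (\ref{parts}), again with $\zeta=tv$, to the pair $2h-sh_0=(p+q,t)$. This pair has $G(2h-sh_0)=2G-Rp_0\nabla s$, because $G(h_0)=0$. Using
\[
Rt\,p_0=-P(p-q),\qquad-Rt\,p_0(v,\nabla s)=X\cdot(u-y),\qquad R\nabla t+tv=2(u-y)-X,
\]
we obtain
\[
\la V\ra=\la P|q|^2-2|y|^2-2X\cdot y+2t\,v\cdot G\ra .
\]
The last term cancels the $t\,v\cdot G$ term of (\ref{half}). Since
\[
m|X+2y|^2-2n|y|^2-2nX\cdot y=|X|^2+(n-2)\big(|X+y|^2+|y|^2\big),
\]
this proves (\ref{key}).

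The second line of (\ref{key}) is continuous on $\cV_1$, as is $S_1$. Cutting off at large $r$ and passing to the limit, we conclude that
\be\label{dipolepos}
S_1(h)\ge\tfrac12(n+1)\la|X|^2+nP|q|^2\ra\ge0\qquad\text{if }h\in\cV_1,\ \sigma=0,\ G=0 .
\ee

\subsubsection{Higher multipoles}\label{higher}

For $\ell\ge2$ the action is $S_1+(\mu-n)\cK$. The form $\cK$ is indefinite, but we now show that it is positive when $\hat G=0$. The argument is modelled on the positivity of kinetic energy in Ref.~\cite{PW}.

Let $h\in\cV_0$ be smooth with $\hat G(h)=0$. By Appendix \ref{poisson} we can solve $\sigma(\Gamma_f)=\sigma(h)$ with $\nabla f$, $R\nabla\nabla f$ and $fh_0$ all square integrable with weight $R^{n-2}$. Put
\[
\Gamma'=\Gamma_f+fh_0=(R\nabla\nabla f,\,v\cdot\nabla f),\qquad\rho=h-\Gamma' .
\]
Then $\sigma(\rho)=0$, so $\cK(h)=\la\rho\cdot\rho\ra+\cK(2\rho+\Gamma',\Gamma')$. We have
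\[
\hat G(2\rho+\Gamma')=-Rp_0\nabla f,\qquad\Gamma'=\tfrac12L_{R\nabla f}-(v_{(a}\nabla_{b)}f,\,0).
\]
Hence (\ref{KL}) gives
\[
\cK(2\rho+\Gamma',\Gamma')=\la Rp_0(\nabla f,\nabla f)-2\rho(v,\nabla f)-R\nabla\nabla f(v,\nabla f)+\sigma(\Gamma')\,v\cdot\nabla f\ra,
\]
where $\rho(\cdot,\cdot)$ denotes the tensor part of $\rho$. Two more integrations by parts give
\[
\begin{aligned}
\la\sigma(\Gamma')\,v\cdot\nabla f\ra&=-\la Rp_0(\nabla f,\nabla f)+R\nabla\nabla f(v,\nabla f)\ra,\\
\la R\nabla\nabla f(v,\nabla f)\ra&=-\tfrac12m\la|\nabla f|^2\ra .
\end{aligned}
\]
There are no contributions from infinity, as one sees by inserting cut-offs $\chi$ with $|\nabla\chi|=O(1/R)$. Since $m\ge1$ and $|v|<1$,
\be\label{Kpos}
\cK(h)=\la\rho\cdot\rho-2\rho(v,\nabla f)+m|\nabla f|^2\ra\ge0,
\ee
with equality only if $\rho=0$ and $\nabla f=0$, i.e., only if $h=0$.

\subsubsection{Removing the constraints}

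Now let $h$ be any smooth, compactly supported pair. We use a decomposition similar to York's \cite{York}. Let $h_L$ be the orthogonal projection of $h$, in $\cV_0$, onto the closure of the set of $L_\xi$ with $\xi$ compactly supported and $\dv(R^m\xi)=0$. By (\ref{traces}), $\sigma(h_L)=0$, so $\cK(h_L)\ge0$. Taking limits in (\ref{gauge}) and (\ref{KL}) shows that $S_0(h_L,\cdot)=0$ as a distribution, and that
\be\label{orth}
\cK(h_L,h')=0\qquad\text{if }h'\in\cV_0,\ \hat G(h')=0 .
\ee

The definition of $h_L$ and (\ref{KL}) say that the 1-form $R^{-2}\hat G(h-h_L)$ annihilates every compactly supported divergence-free vector field. By de Rham's theorem it is a gradient. Hence, by (\ref{Gconf}), there is a function $\psi$ such that
\[
h'\equiv h-h_L-\psi g\qquad\text{obeys}\qquad\hat G(h')=0 .
\]
Appendix \ref{regularity} shows that $h_L$ and $\psi$ are smooth and that $\psi g\in\cV_1$. Choose $f$ for $h'$ as in \S\ref{higher} and put $\tilde h=h'-\Gamma_f$. Then $\sigma(\tilde h)=0$ and $G(\tilde h)=0$. Appendix \ref{regularity} shows also that $\tilde h\in\cV_1$.

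We now have $h-\psi g=\tilde h+(\Gamma_f+h_L)$, with both terms in $\cV_1$. By (\ref{gauge}) and density, $S_1(\Gamma_f+h_L,\cdot)=n\cK(h_L,\cdot)$ on $\cV_1$. Together with (\ref{orth}) this gives
\[
S_1(h-\psi g)=S_1(\tilde h)+n\cK(h_L),\qquad\cK(h-\psi g)=\cK(h')+\cK(h_L).
\]
Therefore
\be\label{total}
S^\sharp(hY)\ge S\big((h-\psi g)Y\big)=S_1(\tilde h)+(\mu-n)\cK(h')+\mu\cK(h_L)\ge0,
\ee
by (\ref{dipolepos}) and (\ref{Kpos}). With (\ref{TV}), this proves that $S^\sharp\ge0$ on all non-spherical perturbations of finite energy. In particular,
\be\label{main}
S(h)\ge0\qquad\text{if $h$ is non-spherical and }\delta\cR(h)=0 .
\ee

\subsubsection{Negative modes and zero modes}\label{negative}

Let $h$ be an $L^2$ eigenmode of $\Delta_L$ with negative eigenvalue. Its trace and divergence are eigenmodes of non-negative Laplacians with the same eigenvalue, so they vanish. The non-spherical part $h_\perp$ of $h$ is also an eigenmode, and so $S(h_\perp)=\int h_\perp\cdot\Delta_Lh_\perp<0$ unless $h_\perp=0$. By (\ref{main}), $h$ is spherically symmetric.

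Next let $h=O(r^{1-n})$ be a smooth, non-spherical solution of $\delta\cG(h)=0$. We show that it is pure gauge, harmonic by harmonic. The gauge choices made above preserve the fall-off, so each harmonic has finite energy and $S=0$.

By (\ref{TV}), tensor harmonics vanish, and so do vector harmonics with $\ell\ge2$. For a vector harmonic with $\ell=1$, $A$ is closed and decays at infinity. Its period around the KK circle therefore vanishes, so $A$ is exact and the perturbation is pure gauge.

For a scalar harmonic, testing the field equation against $L_\xi$ gives $\hat G(h)=0$. We can then write $h=\tilde h+\Gamma_f$ as above, and $0=S_1(\tilde h)+(\mu-n)\cK(h)$. If $\ell\ge2$ then (\ref{Kpos}) gives $h=0$. If $\ell=1$ then (\ref{dipolepos}) gives $\tilde h=sh_0$ with $s$ constant, so $h=\Gamma_{f-s}$ is pure gauge. This completes the proof of (A).

\section{Local Penrose inequality}\label{LPI}

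\subsection{Introduction}

Following Refs.~\cite{FMR1,FMR}, take a smooth family of time-symmetric initial data, i.e., of scalar-flat metrics $\bar g(\epsilon)$, with $\bar g(0)=\bar g$ and $\bar g(\epsilon)-\bar g=O(r^{1-n})$. We impose no spatial symmetry. The apparent horizon is a stable minimal surface which reduces to $H$ at $\epsilon=0$, and we use a diffeomorphism to place it at $H$ for all $\epsilon$. The first order perturbation $k$ then has $\delta\cR(k)=0$ and leaves the mean curvature of $H$ unchanged. We call any $k=O(r^{1-n})$ with these two properties \emph{admissible}.

Let $A_H$ be the area of the fixed surface $H$. For lapse functions which vanish on $H$ and approach $1$ at infinity, consider
\[
\cF(\bar g,N)=16\pi M-2\kappa A_H-\int_\Sigma N\,\cR(\bar g),
\]
with $\kappa$ held at its background value. Integration by parts gives the first variation, at any $(\bar g,N)$:
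\be\label{first}
\delta\cF=\int_\Sigma N\,\cG^{\mu\nu}\delta g_{\mu\nu}+\int_H\big(|\nabla N|-\kappa\big)\tr_H\delta\bar g,
\ee
where $g=N^2d\tau^2+\bar g$. So the black string is a critical point, and $\dot M=\kappa\dot A_H/8\pi$. The Hessian of $\cF$ on perturbations with $\delta\cR(k)=0$ does not depend on $\delta N$. Call it $16\pi E(k)$. Evaluating $\cF$ along our family gives
\be\label{QE}
Q(k)=E(k)-\frac{\dot M^2}{Tc_L},
\ee
which defines $Q$ for every admissible $k$.

\subsection{Stability of non-uniform black strings}

\subsubsection{Comparison with the Euclidean action}

To use (A) we must extend $k$ to a perturbation of $\cM$ with $\delta\cR=0$ and no conical singularity. Let $\hat n$ be the unit normal to $H$ pointing into $\Sigma$. Determine $\delta N$ from
\[
\delta(\bar\nabla^2N)=0\ \text{ on }\Sigma,\qquad\partial_{\hat n}\delta N=\tfrac12\kappa\,k_{\hat n\hat n}\ \text{ on }H .
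\]
The boundary condition says that $\delta|\nabla N|=0$. This is a Neumann problem for the Laplacian with a source that is $O(r^{-2n})$. It has a unique decaying solution, which is $O(r^{1-n})$.

In general $\delta N\ne0$ on $H$, and we correct this by displacing $H$. Let $\alpha=-\delta N|_H/\kappa$. Choose a compactly supported vector field $\xi$, depending linearly and equivariantly on $k$, with $\xi=\alpha\hat n$ on $H$. Choose its normal derivative so that $k'=k+\pounds_\xi\bar g$ has no mixed normal-tangential components on $H$. Put $\delta N'=\delta N+\xi\cdot\nabla N$ and
\[
h=2N\,\delta N'\,d\tau^2+k' .
\]
Then $\delta N'=0$ on $H$. The condition $\delta|\nabla N|=0$ still holds, because $\bar\nabla\bar\nabla N=0$ on $H$. Hence $2\delta N'/N=k'_{\hat n\hat n}$ on $H$.

It follows that $h$ is Lipschitz on $\cM$ and smooth away from $H$, and has finite energy. Since $\cR(g)=\cR(\bar g)-2\bar\nabla^2N/N$, we have $\delta\cR(h)=0$ away from $H$. This holds across $H$ too, as a distribution, because $Z$ is bounded and $H$ has codimension two. For the same reason $H$ contributes no boundary term to (\ref{S}). Differentiating (\ref{first}) now gives
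\[
16\pi E(k')=\int_\Sigma N\,h\cdot\delta\cG(h)=\frac{S(h)}{2\beta}.
\]

To relate $E(k')$ to $E(k)$, extend $\bar g+\epsilon k$ smoothly across $H$ and pull it back by the flow of $\epsilon\xi$. This does not change $M$. It changes $\int N\cR$ only at order $\epsilon^3$, because $\cR=O(\epsilon^2)$ on $\Sigma$, while $N$ and $\cR$ are $O(\epsilon)$ on the added strip. As $H$ is minimal to first order, $A_H$ changes by $\frac12\epsilon^2J(\alpha)+O(\epsilon^3)$, where
\[
J(\alpha)=\int_H\big(|\nabla\alpha|^2+\tfrac12\cR_H\,\alpha^2\big)
\]
is the second variation of area. Hence $16\pi E(k')=16\pi E(k)-2\kappa J(\alpha)$, and
\be\label{bridge}
E(k)=\frac{S(h)}{32\pi\beta}+\frac{\kappa}{8\pi}J(\alpha).
\ee

\subsubsection{Non-spherical initial data}

The forms $E$ and $Q$ are rotationally invariant, so $Q(k)=Q(k_0)+Q(k-k_0)$. A non-spherical perturbation has $\dot M=0$. So for (B) we need only consider $E(k)$ with $k$ non-spherical. Then $h$ and $\alpha$ are non-spherical, and $S(h)\ge0$ by (\ref{main}).

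The metric of $H$ is $dx^2+R^2d\Omega_n^2$. On $H$ we have $P=1-R'^2$, where a prime denotes $d/dx$, and $\cR_H=nmP/R^2-2nR''/R$. For $\alpha=a(x)Y$, an integration by parts gives
\[
J(\alpha)=\int dx\,R^{n-2}\Big[(Ra'+nR'a)^2+\big(\mu-n+\tfrac12n(n+1)P\big)a^2\Big].
\]
This is positive for $\ell\ge1$ by (\ref{P}). Hence $E(k)\ge0$.

Suppose that $E(k)=0$. Then $S^\sharp(h)=S(h)=0$, so $h$ is a minimum of $S^\sharp$ among non-spherical perturbations. As $Z_\parallel=0$, it is a weak solution of $\delta\cG(h)=0$. We can impose de Donder gauge in a neighbourhood of $H$ by solving a Dirichlet problem and cutting off the gauge vector. This makes $h$ smooth, so $h$ is pure gauge by (A). Averaging the gauge vector over translations and reflections of $\tau$ shows that $k$ is pure gauge. This proves (B).

\subsubsection{General initial data}

We now prove (C). By (B) we may take $k$ to be spherically symmetric. Let $k_*$ be the derivative of $\bar g$ with respect to $M$ along the family of static solutions at fixed $L$; smoothness of the family means that $k_*$ is admissible. On this family $\cG=0$ and $|\nabla N|=\kappa(M)$. Differentiating (\ref{first}) along it gives
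\[
E(k_*,k)=\frac1{8\pi}\frac{d\kappa}{dM}\dot A_H=\frac{\dot M}{Tc_L}.
\]
So $E(k_*)=1/(Tc_L)<0$. Moreover $k-\dot Mk_*$ is $E$-orthogonal to $k_*$, and $E(k-\dot Mk_*)=Q(k)$.

Suppose that $Q(k)<0$. Then $E$ is negative definite on a two-dimensional space. Since the apparent horizon is a stable minimal surface, $J\ge0$. So (\ref{bridge}) shows that $S$ is negative definite on a two-dimensional space of $U(1)_\tau\times SO(D-2)$ invariant perturbations $h$ with $\delta\cR(h)=0$.

For such $h$, put $c=\dv h-\frac12\nabla\tr h$. Then $\dv c=\frac12\nabla^2\tr h$, so $\|\nabla\tr h\|\le2\|c\|$ in $L^2(\cM)$. The quadratic form of $\Delta_L$ therefore obeys
\[
\int_\cM\big(|\nabla h|^2-2\Rm(h,h)\big)=S(h)+2\|c\|^2+\tfrac12\|\nabla\tr h\|^2\le S(h)+4\|c\|^2 .
\]
A gauge transformation sends $c$ to $c+\nabla^2\xi$. An $L^2$ solution of $\nabla^2\xi=0$ is parallel, and hence zero. So compactly supported $\xi$, which we may average over the symmetry group, make $\|c\|$ arbitrarily small. Applying this to a basis, we find a two-dimensional space of invariant tensors on which the quadratic form of $\Delta_L$ is negative. The curvature decays, so the essential spectrum of $\Delta_L$ is non-negative. Hence $\Delta_L$ has two invariant negative modes, contrary to assumption. This proves (C).

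Ref.~\cite{FMR} reports $c_L<0$ and a single invariant negative mode for its solutions with $D=12$, $\lambda>0.332$, with $D=13$, $\lambda>0.135$, and with $D=14,15$. Given those numerical results, these strings obey the local Penrose inequality for all time-symmetric perturbations. The solutions there were constructed with a reflection symmetry on the circle. Our argument is equivariant under this reflection. So, if the reported count includes only even modes, the conclusion holds for all perturbations whose spherical average is even.

\appendix
\section{Details of the decomposition}

\subsection{A weighted Poisson equation}\label{poisson}

\emph{Let $\omega<2\gamma-1$ and $\int_\cB R^\omega w^2<\infty$. Then
\be\label{pois}
\dv(R^\gamma\nabla f)=R^{\gamma-1}w
\ee
has a solution with $\int R^\omega|\nabla f|^2<\infty$. This bound holds for every solution whose gradient grows at most polynomially in $L^2$.}

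To prove this, fix a large $r_0$. For $r\ge r_0$ let $\bar f(r)$ be the average of $f$ over $(\tau,z)$, and let $\eta=r^{\omega-\gamma}e^{-\varepsilon r}$ with $\varepsilon\ge0$ small. Extend both as constants to the interior, and put $f^\perp=f-\bar f$. Multiplying (\ref{pois}) by $\eta f^\perp$ and integrating gives
\[
\int\eta R^\gamma|\nabla f|^2=\int_{r_0}^\infty\eta\,\bar f'\,\Phi\,dr-\int R^\gamma f^\perp\,\nabla\eta\cdot\nabla f-\int\eta R^{\gamma-1}wf^\perp .
\]
Here $\Phi(r)$ is the flux of $R^\gamma\nabla f$ through the torus at radius $r$, which equals the integral of $R^{\gamma-1}w$ over the region enclosed.

The tori have bounded size, so the Poincar\'e inequality bounds $f^\perp$ by $\nabla f$ in $L^2$ on each of them. A similar bound holds on the compact interior. The second term on the right can be absorbed into the left, since $|\nabla\eta|/\eta$ is small. As $\omega-2\gamma<-1$, Hardy's inequality gives $\int r^{\omega-2\gamma}\Phi^2dr\le C\int R^\omega w^2$. Applying Cauchy-Schwarz to the other two terms yields
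\[
\int\eta R^\gamma|\nabla f|^2\le C\int R^\omega w^2,
\]
with $C$ independent of $\varepsilon$. For a polynomially growing solution, this calculation is valid for $\varepsilon>0$, and we let $\varepsilon\to0$. For existence, apply it with $\varepsilon=0$ to the solution on $r\le r_1$ which vanishes at $r=r_1$, and let $r_1\to\infty$.

In \S\ref{higher} we use this with $\gamma=m$, $\omega=m-1$ and $w=\sigma(h)$. It gives $\la|\nabla f|^2\ra<\infty$. Bochner's formula with cut-offs then gives $\la R^2|\nabla\nabla f|^2\ra<\infty$, because $R\nabla^2f=\sigma(h)-m\,v\cdot\nabla f$ and $R^2\Ric_\cB$ is bounded. Hardy's inequality gives $\int_\cB f^2/R^2<\infty$. Since $h_0=O(r^{-n})$, it follows that $fh_0\in\cV_0$.

\subsection{Regularity and decay}\label{regularity}

For compactly supported $h$ with $\sigma=0$ we have the G\aa rding inequality
\be\label{garding}
\|h\|^2_{\cV_1}\le C\big(S_1(h)+\la|G|^2+h\cdot h\ra\big).
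\ee
Indeed, up to terms of lower order, $W=R\nabla t$, $b-nW=G-R\nabla t$ and $G=R\dv p$. So the leading part of the integrand in (\ref{S0}) is
\[
|B|^2+mR^2|\nabla t|^2+2RG\cdot\nabla t-|G|^2 .
\]
The curl and divergence of $p$ control $\nabla p$ in the usual way, and $R^2\Rm_\cB$ is bounded, so (\ref{garding}) follows. In particular, the equation $S_0(h,\cdot)=0$ becomes elliptic when $\sigma=0$ and $G$ is prescribed.

Consider now $h_L=(p_L,t_L)$ and $\psi$. Writing $f=R\varphi$, we have $\Gamma_f=\frac12L_{R^2\nabla\varphi}+(0,\varphi)$. By (\ref{orth}), $\cK(h_L,\Gamma_f)=0$ for all compactly supported $\varphi$. Using (\ref{KL}), this says
\[
\dv\big(R^{n-1}\hat G(h_L)\big)=-mR^{n-2}t_L .
\]
Put $\psi=R\varpi$. Then $(n+1)R^2\nabla\varpi=\hat G(h_L)-\hat G(h)$, and so
\be\label{pressure}
(n+1)\dv(R^{n+1}\nabla\varpi)=-mR^{n-2}t_L-\dv\big(R^{n-1}\hat G(h)\big).
\ee
If $h_L\in H^j_{\rm loc}$, this gives $\varpi\in H^{j+2}_{\rm loc}$, hence $G(h_L)\in H^{j+1}_{\rm loc}$, and then $h_L\in H^{j+2}_{\rm loc}$ by ellipticity. So $h_L$ and $\psi$ are smooth.

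On unit balls outside the support of $h$, the $H^{-1}$ norm of $\nabla\varpi$ is bounded by the $L^2$ norm of $h_L$. Interior estimates for (\ref{pressure}) then show that $\nabla\varpi$ grows at most polynomially in $L^2$. Equation (\ref{pressure}) has the form (\ref{pois}) with $\gamma=n+1$, and with $w$ a multiple of $t_L/R^2$ at large $r$. We may therefore take $\omega=n+2$, which is less than $2\gamma-1$ because $n\ge2$. Hence $\int R^{n+2}|\nabla\varpi|^2<\infty$. After subtracting a constant from $\varpi$, Hardy's inequality gives $\int R^n\varpi^2<\infty$. Thus $\psi g\in\cV_1$.

Finally consider $\tilde h$. It is smooth, lies in $\cV_0$, and has $\sigma=0$ and $G=0$. By (\ref{gauge}),
\[
S_1(\tilde h,\cdot)=S_1(h-\psi g,\cdot)-n\cK(h_L,\cdot)
\]
on compactly supported pairs, and the right side is bounded on $\cV_1$. Let $\chi$ be a cut-off with $R|\nabla\chi|$ bounded. Both $\la|G(\chi\tilde h)|^2\ra$ and $S_1(\chi\tilde h)-S_1(\tilde h,\chi^2\tilde h)$ are bounded by a multiple of $\|\tilde h\|^2_{\cV_0}$. So (\ref{garding}) gives $\|\chi\tilde h\|_{\cV_1}^2\le C(1+\|\chi\tilde h\|_{\cV_1})$, uniformly as $\chi\to1$. Hence $\tilde h\in\cV_1$. The same argument applies in \S\ref{negative}, with $h_L=0$ and $\psi=0$.

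\end{document}
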